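\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Fq{\mathbb{F}_q}
\def\bE{\mathbb{E}}
\def\be{\mathbf{e}}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\RM{\mathrm{RM}}
\def\oW{\overline{W}}

\title{Maximal rank in the space of the Veronese variety\\ over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the largest rank of a $k$-dimensional subspace in the span of a Veronese variety of $\PG(n-1,q)$, for every fixed $q$ and every fixed degree at least $2$, when $k\to\infty$ and $k=o(n)$. It agrees with the lower bound obtained by counting. The same holds for Segre and Segre--Veronese varieties. As a consequence, the maximal rank of a single tensor of order $d\geqslant3$, symmetric or not, is at most $d/(d-1)+o(1)$ times the counting bound. The same factor applies to the covering radius of the Reed--Muller code $\RM(n-d-1,n)$, for which the best factor previously known, to our knowledge, was $d$. We also show that binary Reed--Muller codes of constant rate attain the sphere-covering bound asymptotically.
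\end{abstract}

\section{Introduction}

A tensor can be written as a linear combination of pure tensors in many ways, and the length of a shortest such expression is its {\em rank}. The associated decision problem is NP-complete over every finite field \cite{hastad}, and even the largest rank occurring in a given tensor space is known in few cases. For small spaces over finite fields there are exact results on the maximal rank \cite{LPZ,yang2}, and sometimes complete lists of orbits, such as the classification of solids in the space of the Veronese surface by Alnajjarine, Lavrauw and Popiel \cite{ALP}. In higher dimensions the orbits become too numerous to list. This paper concerns the maximal rank when the field is fixed, and may be as small as $\mathbb{F}_2$, while the dimension is large.

Let $\be=(e_1,\dots,e_t)$ be a tuple of positive integers, with sum $e$. The {\em pure tensors of type $\be$} are the tensors $v_1^{\otimes e_1}\otimes\dots\otimes v_t^{\otimes e_t}$ with $v_j\in\Fq^n$, and we write $S(\be,n)$ for their span. The non-zero ones represent the $\Fq$-points of a Veronese variety if $t=1$, of a Segre variety if every $e_j$ is $1$, and of a Segre--Veronese variety in general. If $q\geqslant\max_j e_j$ then $S(\be,n)$ is the whole space of partially symmetric tensors; for smaller $q$ it is the subspace on which rank is defined. Its dimension is asymptotic to
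\[
M=\binom{n}{e_1}\cdots\binom{n}{e_t}.
\]
The {\em rank} of a subspace of $S(\be,n)$ is the least number of pure tensors whose span contains it. We denote by $r_k(\be,n)$ the largest rank of a subspace of vector dimension at most $k$. Dually, subspaces correspond to linear systems of hypersurfaces. For $\be=(2)$, for instance, $r_k(\be,n)$ is the least $r$ such that every linear system of quadrics of codimension $k$ in $\PG(n-1,q)$ contains all the quadrics through some $r$ points. Counting decompositions gives $r_k(\be,n)\geqslant kM/(tn+k)$, which we call the {\em counting bound}.

We briefly recall what is known about upper bounds. Over $\mathbb{C}$, the analogous count of parameters gives the rank of a general symmetric tensor of order at least $3$, with four exceptions, by the theorem of Alexander and Hirschowitz \cite{AH}. Blekherman and Teitler \cite{BT} showed that the maximal rank is at most twice the generic rank. Buczy\'nski and Micha{\l}ek \cite{BM} recently showed that the two are asymptotically equal for $n\times n\times n$ tensors. These arguments rest on properties of open sets which have no direct counterpart over a fixed finite field. In that setting, Howell's bound $\lceil3n^2/4\rceil$ for $n\times n\times n$ tensors \cite{howell} gives about $3n^{d-1}/4$ for tensors of order $d$, whereas the counting bound is $n^{d-1}/d$; see \cite{yang1} for recent work on the case $d=3$. The symmetric problem has mostly been studied in coding theory, since it is essentially that of finding the covering radius of a Reed--Muller code \cite[Chapter~9]{CHLL}. For fixed $d$, Cohen and Litsyn \cite{CL} showed in 1992 that the covering radius of the binary code $\RM(n-d-1,n)$ lies asymptotically between $n^{d-1}/d!$ and $n^{d-1}/(d-1)!$. In both problems the ratio between these bounds grows linearly with $d$.

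Our main result is that, for subspaces of moderate dimension, the counting bound is asymptotically exact over every finite field.

\begin{theorem}\label{main}
Fix a prime power $q$ and a type $\be=(e_1,\dots,e_t)$ with $e\geqslant2$. For every $\varepsilon>0$ there is a constant $K$ such that, for all $n\geqslant K$ and all $k\geqslant1$,
\[
\frac{kM}{tn+k}\leqslant r_k(\be,n)\leqslant\big((1+\varepsilon)k+K\big)\frac{M}{tn}.
\]
In particular, if $k\to\infty$ and $k/n\to0$ then
\[
r_k(\be,n)=(1+o(1))\,\frac{k\,n^{e-1}}{t\,e_1!\cdots e_t!}.
\]
\end{theorem}

Applying this to the slices of a single tensor brings the ratio between the bounds down to $d/(d-1)$, which tends to $1$ as the order grows.

\begin{theorem}\label{single}
Fix a prime power $q$ and an integer $d\geqslant3$, and let $n\to\infty$.
\begin{itemize}
\item[\textnormal{(i)}] The maximal symmetric rank $r_1((d),n)$, and the covering radius of the $q$-ary Reed--Muller code of length $q^n$ and order $n(q-1)-d-1$, both lie between
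\[
(1-o(1))\,\frac{n^{d-1}}{d!}\qquad\text{and}\qquad\Big(\frac{d}{d-1}+o(1)\Big)\frac{n^{d-1}}{d!}.
\]
\item[\textnormal{(ii)}] The maximal rank of a tensor in $(\Fq^n)^{\otimes d}$ lies between $n^{d-1}/d$ and $(1+o(1))\,n^{d-1}/(d-1)$.
\end{itemize}
\end{theorem}

The first few constants in (i) are listed in Table~\ref{constants}. We do not determine the exact constant for a single tensor of fixed order. However, one step of the proof, combined with a theorem of Reeves and Pfister \cite{RP}, gives the exact constant when $q=2$ and the order is $n/2+O(\sqrt n)$. Let $h$ denote the binary entropy function.

\begin{theorem}\label{rate}
Suppose that the rates of the binary codes $\RM(r_n,n)$ tend to $R\in(0,1)$, and define $\delta\in(0,\frac12)$ by $h(\delta)=1-R$. Then the covering radius of $\RM(r_n,n)$ is $(\delta+o(1))2^n$.
\end{theorem}

\begin{table}[!ht]
\centering
\begin{tabular}{lllll}
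\toprule
Bound & $d=3$ & $d=4$ & $d=5$ & $d=6$\\
\midrule
Upper bound of \cite{CL} & $1/2$ & $1/6$ & $1/24$ & $1/120$\\
Upper bound of Theorem~\ref{single} & $1/4$ & $1/18$ & $1/96$ & $1/600$\\
Counting bound & $1/6$ & $1/24$ & $1/120$ & $1/720$\\
\bottomrule
\end{tabular}
\caption{The coefficient of $n^{d-1}$ in bounds on the covering radius of the binary code $\RM(n-d-1,n)$.}
\label{constants}
\end{table}

Section~\ref{pre} fixes notation and records some preliminary lemmas. Theorem~\ref{main} is proved in Sections~\ref{low}--\ref{subspaces}, with entropy playing the part that dimension plays over $\mathbb{C}$. We first construct a random tensor of low rank which retains almost all the entropy of its summands. We then compress independent copies of it into a tuple of tensors of almost full entropy, and pass from this tuple to a uniformly random one, and finally to an arbitrary one. Theorems~\ref{single} and \ref{rate} are proved in Sections~\ref{tensors} and \ref{F2}, and Section~\ref{comparison} compares the results with earlier bounds.

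Several of our tools come from information theory. The compression is Ar{\i}kan's polar transform \cite{arikan}. The idea of proving polarisation by combining the polynomial Freiman--Ruzsa theorem with the scarcity of invariant subspaces is due to Abbe, Sandon, Shashkov and Viazovska \cite{ASSV}, who used it for decoding Reed--Muller codes of constant rate. Section~\ref{subspaces} uses a form of the leftover hash lemma \cite{ILL}, Marton's coupling \cite{marton}, and a random translation of a kind familiar in the theory of covering codes.

\section{Preliminaries}\label{pre}

Until the end of Section~\ref{subspaces}, the prime power $q$ and the type $\be$ are fixed, with $e\geqslant2$, and all constants may depend on them. It is convenient to work in a space slightly larger than $S(\be,n)$.

Let $V=V_1\oplus\dots\oplus V_t$, where each $V_j$ is a copy of $\Fq^n$. We refer to the $tn$ coordinate functions on $V$ as {\em variables}. A monomial is {\em admissible} if its degree in the variables of $V_j$ is at most $e_j$ for each $j$. It is {\em principal} if it is squarefree and these degrees are exactly $e_j$, and {\em reduced} if all its exponents are less than $q$. The reduced monomials form a basis of the space of functions $V\to\Fq$. Let $P$ be the subspace spanned by the admissible monomials, so that the reduced admissible monomials form a basis of $P$. Put
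\[
W=P^*,\qquad N=\dim W,\qquad z=N-M.
\]
There are $M$ principal monomials, and every other admissible monomial involves at most $e-1$ distinct variables. Hence
\begin{equation}\label{sizes}
z=O(n^{e-1}),\qquad M\sim N\sim\frac{n^e}{e_1!\cdots e_t!}.
\end{equation}
For $v\in V$, let $\nu(v)\in W$ be the evaluation map $f\mapsto f(v)$. These vectors span $W$. The {\em rank} of a tuple in $W^k$ is the least number of vectors $\nu(v)$ whose span contains all its entries, and $R_k(\be,n)$ denotes the largest rank of such a tuple.

\begin{lemma}\label{count}
We have $kM/(tn+k)\leqslant r_k(\be,n)\leqslant R_k(\be,n)$.
\end{lemma}

\begin{proof}
The coordinates of $v_1^{\otimes e_1}\otimes\dots\otimes v_t^{\otimes e_t}$ are admissible monomials in $v=(v_1,\dots,v_t)$. There is therefore a linear map from $W$ onto $S(\be,n)$ taking $\nu(v)$ to this tensor, which gives the second inequality. All principal monomials occur among the coordinates, so $\dim S(\be,n)\geqslant M$. A $k$-tuple in the span of $r$ pure tensors is specified by $r$ elements of $V$ and $kr$ coefficients. Hence $q^{r(tn+k)}\geqslant q^{kM}$ for $r=r_k(\be,n)$.
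\end{proof}

The group $G=\Fq^\times\times\GL(V_1)\times\dots\times\GL(V_t)$ acts linearly on $W$, with $(\lambda,g)$ sending $\nu(v)$ to $\lambda\nu(gv)$, and this action preserves rank. The action is reducible. In small characteristic even the action on $S(\be,n)$ can be reducible, as the nucleus plane of the Veronese surface shows. The next lemma says that the proper invariant subspaces are negligible.

\begin{lemma}\label{invariant}
Let $n\geqslant2e$. Every $G$-invariant additive subgroup of $W$ is a subspace of dimension at most $z$ or at least $N-z$.
\end{lemma}

\begin{proof}
Such a subgroup is a subspace because $G$ contains the scalars. Its annihilator $Q\subseteq P$ is invariant under invertible linear substitutions in each $V_j$. If no element of $Q$ has a principal monomial in its reduced expansion, then $\dim Q\leqslant z$.

Otherwise, let $f\in Q$ have a coefficient $c\neq0$ on a principal monomial $x_1\cdots x_e$. Choose $e$ further distinct variables $y_1,\dots,y_e$, with $y_i$ belonging to the same $V_j$ as $x_i$, and let $\tau_i$ be the substitution $x_i\mapsto x_i+y_i$. The $\tau_i$ commute, so $\prod_i(\tau_i-1)$ kills every monomial not divisible by $x_1\cdots x_e$. Since $\deg f\leqslant e$, it maps $f$ to $c\,y_1\cdots y_e$. Permuting variables, we see that $Q$ contains all principal monomials, so $\dim Q\geqslant N-z$.
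\end{proof}

\begin{lemma}\label{difference}
There is a subspace $E$ of $W$, spanned by at most $z$ vectors $\nu(v)$, and a surjective linear map $\pi:(\Fq^n)^{\otimes e}\to W/E$ such that each $\pi(u_1\otimes\dots\otimes u_e)$ lies in the span of $2^e$ vectors $\nu(v)+E$.
\end{lemma}

\begin{proof}
Assign $e_j$ of the positions $1,\dots,e$ to $V_j$, for each $j$, and regard $u_i$ as an element of the summand of $V$ assigned to position $i$. Set
\[
w(u_1,\dots,u_e)=\sum_{I\subseteq\{1,\dots,e\}}(-1)^{e-|I|}\,\nu\Big(\sum_{i\in I}u_i\Big).
\]
The value of this functional on an admissible monomial $f$ is the sum of those terms in the expansion of $f(u_1+\dots+u_e)$ that involve every $u_i$. As $\deg f\leqslant e$, it follows that $w$ is multilinear. If the $u_i$ are the standard basis vectors corresponding to the variables of a principal monomial, then $w(u_1,\dots,u_e)$ is $1$ on that monomial and $0$ on the other principal monomials. The values of $w$ therefore span a subspace of codimension at most $z$. Choose a complement $E$ spanned by vectors $\nu(v)$, and let $\pi$ be the map induced by $w$.
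\end{proof}

We write $\oW=W/E$. For a tuple $T$ of elements of $\oW$, let $\|T\|$ be the least number of vectors $\nu(v)+E$ whose span contains the entries of $T$. This function is subadditive, and
\begin{equation}\label{modE}
R_k(\be,n)\leqslant z+\max\{\|T\|:T\in\oW^k\}.
\end{equation}

All random variables take finitely many values, and $H$ denotes Shannon entropy with logarithms to base $q$. For an additive subgroup $A$ of a vector space over $\Fq$ we write $\dim A=\log_q|A|$, and $U_A$ denotes a uniformly random element of $A$. The {\em Ruzsa distance} between two random vectors is
\[
d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X'$ and $Y'$ are independent and distributed as $X$ and $Y$. It is non-negative and symmetric, and satisfies the triangle inequality \cite[Appendix~A]{GGMT1}. The only deep result needed for Theorems~\ref{main} and \ref{single} is the entropy form of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao. See \cite[Theorem~1.8]{GGMT1} for $q$ even and \cite[Theorem~1.3]{GGMT2} in general.

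\begin{theorem}\label{PFR}
There is a constant $C$, depending only on the characteristic of $\Fq$, with the following property. If $X$ and $Y$ are random vectors in a finite vector space over $\Fq$, then there is an additive subgroup $A$ with $d[X;U_A]\leqslant C\,d[X;Y]$.
\end{theorem}

\section{Random tensors of low rank}\label{low}

A combination of $s$ vectors $\nu(v)$ has entropy at most $s(tn+1)$. This can almost be attained when $s$ is a small constant multiple of $n^{e-1}$, by reserving a few coordinates of each $v$ as a label.

\begin{lemma}\label{base}
For every $\varepsilon\in(0,1)$ there exists $\gamma>0$ such that the following holds for all sufficiently large $n$. There are an integer $s\geqslant1$ and a random element $X$ of $W$, with $G$-invariant distribution, such that $X$ always has rank at most $s$ and
\[
H(X)\geqslant(1-\varepsilon)stn\geqslant\gamma N.
\]
\end{lemma}

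\begin{proof}
Choose disjoint sets of variables $C_1,\dots,C_t$, each containing $\lfloor\varepsilon n/t\rfloor$ variables of every $V_i$. Call the remaining variables {\em free}; there are at least $(1-\varepsilon)tn$ of them. Let $\mathcal{M}_j$ be the set of squarefree monomials in the variables of $C_j$ having degree $e_j-1$ in $V_j$ and degree $e_i$ in $V_i$ for $i\neq j$. Put $s=\min_j|\mathcal{M}_j|$. For large $n$, this is at least a positive constant (depending on $\varepsilon$) times $n^{e-1}$, so the second inequality follows from \eqref{sizes}.

For each $j$, choose distinct monomials $\mu_{j1},\dots,\mu_{js}\in\mathcal{M}_j$. Define random vectors $v_1,\dots,v_s\in V$ as follows. A variable in $C_j$ takes the value $1$ at $v_l$ if it divides $\mu_{jl}$, and the value $0$ otherwise. The free coordinates of all the $v_l$ are independent and uniform. Then $\mu_{jl}(v_{l'})$ is $1$ if $l=l'$ and $0$ otherwise.

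Let $X_0=\nu(v_1)+\dots+\nu(v_s)$. If $y$ is a free variable of $V_j$, then $y\mu_{jl}$ is principal and $X_0(y\mu_{jl})=y(v_l)$. Thus $X_0$ determines all the free coordinates, and $H(X_0)\geqslant(1-\varepsilon)stn$. Finally, put $X=gX_0$, where $g$ is uniform in $G$ and independent of $X_0$. Then $H(X)\geqslant H(X\mid g)=H(X_0)$.
\end{proof}

\section{Linear combinations of independent tensors}\label{polar}

In this section we raise the proportion $\gamma$ in Lemma~\ref{base} to almost $1$ by combining independent copies of $X$. It is essential that the number of copies does not depend on $n$. We assume throughout that $n\geqslant2e$.

An {\em invariant pair} consists of a random element $U$ of $W$ and a random, possibly empty, tuple $Y$ of elements of $W$, such that $(gU,gY)$ has the same distribution as $(U,Y)$ for every $g\in G$. Given such a pair, we write
\[
u=H(U\mid Y)/N\in[0,1],\qquad F(A)=H(U\bmod A\mid Y),
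\]
where $A$ is an additive subgroup of $W$. Note that $F(gA)=F(A)$ and that
\begin{equation}\label{trivial}
F(A)\geqslant uN-\dim A.
\end{equation}
The following improvement uses the standard argument for the uniqueness of a Harder--Narasimhan filtration.

\begin{lemma}\label{stable}
For every invariant pair and every additive subgroup $A$ of $W$, we have $F(A)\geqslant u(N-\dim A)-z$.
\end{lemma}

\begin{proof}
Let $\Phi(A)=F(A)-u(N-\dim A)$. The cosets of $A$ and $B$ containing $U$ together determine its coset modulo $A\cap B$, and each of them determines its coset modulo $A+B$. By submodularity of entropy and the identity $|A\cap B||A+B|=|A||B|$,
\[
\Phi(A\cap B)+\Phi(A+B)\leqslant\Phi(A)+\Phi(B).
\]
The subgroups minimising $\Phi$ are therefore closed under intersection. They are permuted by $G$, so the smallest of them, say $A_0$, is $G$-invariant, and Lemma~\ref{invariant} applies. If $\dim A_0\leqslant z$, then $\Phi(A_0)\geqslant-z$ by \eqref{trivial}. If $\dim A_0\geqslant N-z$, then $\Phi(A_0)\geqslant-z$ because $F(A_0)\geqslant0$.
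\end{proof}

\begin{lemma}\label{growth}
Let $(U,Y)$ be an invariant pair, let $(U',Y')$ be an independent copy of it, and put $\Delta=H(U-U'\mid Y,Y')-H(U\mid Y)$. Then
\[
\Delta\geqslant c\big(u(1-u)N-z\big),\qquad\text{where }c=1/(2C+2).
\]
\end{lemma}

\begin{proof}
Let $U_y$ denote $U$ conditioned on $Y=y$. Then $\Delta$ is the expectation of $d[U_y;U_{y'}]$, where $y$ and $y'$ are independent and distributed as $Y$. Choose $y_0$ with $\bE_y\,d[U_y;U_{y_0}]\leqslant\Delta$, and then $y_1$ with $d[U_{y_0};U_{y_1}]\leqslant\Delta$. By Theorem~\ref{PFR}, there is a subgroup $A$ with $d[U_{y_0};U_A]\leqslant C\Delta$. The triangle inequality gives $\bE_y\,d[U_y;U_A]\leqslant(C+1)\Delta$. Since
\[
d[U_y;U_A]=H(U_y\bmod A)+\tfrac12\dim A-\tfrac12H(U_y),
\]
we obtain, on writing $\dim A=aN$,
\[
2F(A)+(a-u)N\leqslant\Delta/c.
\]
If $a\leqslant u$, then by \eqref{trivial} the left-hand side is at least $F(A)$, and $F(A)\geqslant u(1-u)N-z$ by Lemma~\ref{stable}. If $a>u$, then by Lemma~\ref{stable} the left-hand side is at least
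\[
\big(u(1-a)+a-u\big)N-z=a(1-u)N-z\geqslant u(1-u)N-z.\qedhere
\]
\end{proof}

\begin{lemma}\label{compress}
For all $\gamma,\eta\in(0,1)$ there is an integer $L$ such that the following holds for all sufficiently large $n$. Let $X$ be a random element of $W$ with $G$-invariant distribution and $H(X)\geqslant\gamma N$, and let $X_1,\dots,X_L$ be independent copies of $X$. Then for some $\ell$ with $1\leqslant\ell\leqslant L$ there is an $\ell$-tuple $Z$ of fixed linear combinations of $X_1,\dots,X_L$ satisfying
\[
H(Z)\geqslant(1-\eta)\ell N\qquad\text{and}\qquad\ell N\geqslant(1-\eta)L\,H(X).
\]
\end{lemma}

\begin{proof}
For each $m\geqslant0$ we define a sequence $(Z_1,\dots,Z_{2^m})$, obtained from $2^m$ independent copies of $X$ by an invertible matrix over $\Fq$. For $m=0$ it consists of $X$ alone. Given the sequence at level $m$ and an independent copy $(Z_i')$ of it, the sequence at level $m+1$ is
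\[
(Z_1-Z_1',\,Z_1',\,Z_2-Z_2',\,Z_2',\,\dots,\,Z_{2^m}-Z_{2^m}',\,Z_{2^m}').
\]
At level $m$, write $Y_i=(Z_1,\dots,Z_{i-1})$ and $u_i=H(Z_i\mid Y_i)/N$. Each $(Z_i,Y_i)$ is an invariant pair, and $\sum_iu_i=2^mH(X)/N$ by the chain rule.

The first $2i-2$ terms at level $m+1$ carry the same information as $(Y_i,Y_i')$. The numbers attached to positions $2i-1$ and $2i$ at level $m+1$ are therefore $u_i+\delta_i$ and $u_i-\delta_i$, where $\delta_i\geqslant c(u_i(1-u_i)-z/N)$ by Lemma~\ref{growth}. Let $\omega_m$ be the mean of $u_i(1-u_i)$ at level $m$. Then $\omega_0\leqslant1/4$, and $\omega_m-\omega_{m+1}$ is the mean of the $\delta_i^2$.

Put $\omega=\eta^2\gamma$, and take $n$ so large that $z/N\leqslant\omega/2$. As long as $\omega_m>\omega$, the mean of the $\delta_i$ is at least $c\omega/2$, so $\omega_{m+1}\leqslant\omega_m-c^2\omega^2/4$. Since $(\omega_m)$ is non-increasing, we have $\omega_m\leqslant\omega$ for $m=\lceil(c\omega)^{-2}\rceil$. Fix this $m$ and set $L=2^m$.

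Let $I=\{i:u_i\geqslant1-\eta\}$, $\ell=|I|$ and $Z=(Z_i)_{i\in I}$. Conditioning does not increase entropy, so $H(Z)\geqslant\sum_{i\in I}u_iN\geqslant(1-\eta)\ell N$. Moreover,
\[
\sum_{i\notin I}u_i\leqslant\eta^{-1}\sum_iu_i(1-u_i)\leqslant\eta\gamma L\leqslant\eta L\,H(X)/N.
\]
Hence $\ell\geqslant\sum_{i\in I}u_i\geqslant(1-\eta)L\,H(X)/N>0$.
\end{proof}

\section{Arbitrary subspaces}\label{subspaces}

The tuple $Z$ of Lemma~\ref{compress} may still be supported on an exponentially small proportion of $W^\ell$. We now show that a uniformly random tuple is nevertheless close to $Z$ in rank. For a probability distribution $\mu$ on $\Fq^n$ and a subspace $B$, let $\tau(\mu,B)$ be the total variation distance between the image of $\mu$ in $\Fq^n/B$ and the uniform distribution on $\Fq^n/B$.

\begin{lemma}\label{hash}
If $\mu$ has entropy $n-\beta$, and $B$ is a uniformly random subspace of dimension $b\geqslant1$, then $\bE\,\tau(\mu,B)\leqslant2(\beta+1)/b+q^{-b/4}$.
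\end{lemma}

\begin{proof}
Call $x\in\Fq^n$ {\em heavy} if $\mu(x)>q^{b/2-n}$, and let $\theta$ be the total mass of the heavy vectors. There are at most $q^{n-b/2}$ of them, so $n-\beta\leqslant1+\theta(n-b/2)+(1-\theta)n$. That is, $\theta\leqslant2(\beta+1)/b$.

Let $\mu'$ be the restriction of $\mu$ to the other vectors. Two distinct vectors are congruent modulo $B$ with probability at most $q^{b-n}$. Summing over the cosets $D$ of $B$, we obtain
\[
\bE\sum_D\big(\mu'(D)-(1-\theta)q^{b-n}\big)^2=\bE\sum_D\mu'(D)^2-(1-\theta)^2q^{b-n}\leqslant\sum_x\mu'(x)^2\leqslant q^{b/2-n}.
\]
There are $q^{n-b}$ cosets, so $\bE\sum_D|\mu'(D)-(1-\theta)q^{b-n}|\leqslant q^{-b/4}$ by the Cauchy--Schwarz inequality. Hence $\bE\sum_D|\mu(D)-q^{b-n}|\leqslant2\theta+q^{-b/4}$, and the left-hand side is $2\,\bE\,\tau(\mu,B)$.
\end{proof}

\begin{lemma}\label{coupling}
Let $\varepsilon\in(0,1)$, and let $n$ be sufficiently large in terms of $\varepsilon$. Let $x_1,\dots,x_m$ be random vectors in $\Fq^n$ with joint entropy at least $(1-\varepsilon^2/4)mn$. Then there are a fixed subspace $B$ of dimension at most $\varepsilon n$, and a coupling of $(x_i)$ with a uniformly random $(y_i)\in(\Fq^n)^m$, such that the expected number of $i$ with $x_i-y_i\notin B$ is at most $\varepsilon m$.
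\end{lemma}

\begin{proof}
Let $\mu_i$ be the conditional distribution of $x_i$ given $x_1,\dots,x_{i-1}$, and let $b=\lfloor\varepsilon n\rfloor$. By the chain rule, $\sum_i\bE(n-H(\mu_i))\leqslant\varepsilon^2mn/4$. Averaging Lemma~\ref{hash}, we find a single subspace $B$ of dimension $b$ with
\[
\sum_i\bE\,\tau(\mu_i,B)\leqslant m\Big(\frac{\varepsilon^2n/2+2}{b}+q^{-b/4}\Big)\leqslant\varepsilon m.
\]
Now generate the pairs $(x_i,y_i)$ in order. Given all the earlier pairs, choose $(x_i,y_i)$ so that $x_i$ has distribution $\mu_i$, $y_i$ is uniform, and their cosets modulo $B$ differ with probability $\tau(\mu_i,B)$. This is done by coupling the two cosets optimally and then sampling within them. The sequence $(x_i)$ has the prescribed distribution, and the $y_i$ are independent and uniform.
\end{proof}

\begin{lemma}\label{average}
For every $\varepsilon\in(0,1)$ there is an integer $L$ such that the following holds for all sufficiently large $n$. For some $\ell$ with $1\leqslant\ell\leqslant L$, a uniformly random $T\in\oW^\ell$ satisfies
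\[
\bE\|T\|\leqslant\ell\alpha,\qquad\text{where}\quad\alpha=\frac{N}{(1-\varepsilon)^2\,tn}+2^{e+1}\varepsilon n^{e-1}.
\]
\end{lemma}

\begin{proof}
Take $\gamma$, $s$ and $X$ from Lemma~\ref{base}, and then $L$, $\ell$ and $Z$ from Lemma~\ref{compress} with $\eta=\varepsilon^2/8$. Let $\overline Z$ be the image of $Z$ in $\oW^\ell$. All entries of $Z$ lie in the span of $X_1,\dots,X_L$, so
\begin{equation}\label{cost}
\|\overline Z\|\leqslant Ls\leqslant\frac{\ell Ns}{(1-\eta)H(X)}\leqslant\frac{\ell N}{(1-\varepsilon)^2\,tn}.
\end{equation}

Define the {\em deficiency} of a random vector to be the dimension of its ambient space minus its entropy. The deficiency of $Z$ is at most $\eta\ell N$, and passing to a quotient does not increase it. Given $\overline Z$, let $x$ be a uniformly random preimage of it under the map $\pi$ of Lemma~\ref{difference}, applied entrywise. Then $x$ has the same deficiency as $\overline Z$. Since $N\leqslant2n^e$ for large $n$, this deficiency is at most $\varepsilon^2\ell n^e/4$.

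Regard an $\ell$-tuple of elements of $(\Fq^n)^{\otimes e}$ as a list of $m=\ell n^{e-1}$ vectors in $\Fq^n$, by expanding in the standard basis of the last $e-1$ factors. Lemma~\ref{coupling} provides a subspace $B$ and a uniformly random tuple $y$ coupled with $x$. Each position $i$ with $x_i-y_i\notin B$ contributes one pure tensor to one entry of $y-x$, and the expected number of such positions is at most $\varepsilon\ell n^{e-1}$. After these contributions are removed, each entry of $y-x$ lies in $B\otimes(\Fq^n)^{\otimes(e-1)}$. As $e\geqslant2$, we can expand such an entry in bases of all factors except the last, which writes it as a sum of at most $\varepsilon n\cdot n^{e-2}$ pure tensors.

The tuple $T=\pi(y)$ is uniform in $\oW^\ell$, and Lemma~\ref{difference} gives $\bE\|T-\overline Z\|\leqslant2^e\cdot2\varepsilon\ell n^{e-1}$. Adding \eqref{cost} completes the proof.
\end{proof}

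It remains to pass from random tuples to all tuples. Writing a tuple as the difference of two random ones would double the bound. Instead, we cut it into many pieces and translate all of them by the same random element, whose rank is then counted only once.

\begin{theorem}\label{affine}
The upper bound in Theorem~\ref{main} holds with $R_k(\be,n)$ in place of $r_k(\be,n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{average} with a parameter $\varepsilon'$, obtaining $L$, $\ell$ and $\alpha$. Let $T\in\oW^k$ be arbitrary. After appending zeros, cut $T$ into $m=\lceil k/\ell\rceil$ tuples $T_1,\dots,T_m\in\oW^\ell$. For any $S\in\oW^\ell$, every entry of $T$ is the difference of an entry of some $T_i+S$ and an entry of $S$. Hence
\[
\|T\|\leqslant\|S\|+\sum_{i=1}^m\|T_i+S\|.
\]
If $S$ is uniformly random then so is each $T_i+S$. Taking expectations gives $\|T\|\leqslant(m+1)\ell\alpha$, and so by \eqref{modE},
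\[
R_k(\be,n)\leqslant z+(k+2L)\alpha.
\]
By \eqref{sizes}, we can choose $\varepsilon'$ so that $\alpha\leqslant(1+\varepsilon)M/(tn)$ for all large $n$. The result follows, because $L$ does not depend on $n$ and $z=O(M/n)$.
\end{proof}

Theorem~\ref{affine} and Lemma~\ref{count} together prove Theorem~\ref{main}.

\section{Single tensors}\label{tensors}

The rank of a tensor in $(\Fq^n)^{\otimes d}$ equals the rank of the span of its $n$ slices in $(\Fq^n)^{\otimes(d-1)}$. Theorem~\ref{single}(ii) is therefore the case of Theorem~\ref{main} in which $k=n$, $t=d-1$ and every $e_j$ is $1$.

For symmetric tensors the slices overlap, and we remove the variables in groups. For $d\geqslant0$, let $P_d(n)$ be the space of polynomial functions of degree at most $d$ on $\Fq^n$. Let $\rho_d(n)$ be the least $r$ such that every functional on $P_d(n)$ is a linear combination of at most $r$ evaluation maps. Thus $\rho_d(n)=R_1((d),n)$ for $d\geqslant2$. It is also the covering radius of the code $P_d(n)^\perp$, whose syndromes are the functionals on $P_d(n)$; this code is the Reed--Muller code of order $n(q-1)-d-1$. By Lemma~\ref{count}, it suffices to prove the upper bound of Theorem~\ref{single}(i) for $\rho_d(n)$.

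Since functionals can be extended, $\rho_d(n)$ is non-decreasing in $d$. Clearly $\rho_0(n)=1$. Also $\rho_1(n)\leqslant2$, because every functional on $P_1(n)$ has the form $\nu(v)+\lambda\nu(0)$.

\begin{lemma}\label{recursion}
For fixed $d\geqslant1$ we have $\rho_d(n)=O(n^{d-1})$. Moreover, for $d\geqslant3$ and $k\geqslant1$,
\[
\rho_d(n+k)\leqslant\rho_d(n)+R_k((d-1),n)+q^{2k}\rho_{d-2}(n).
\]
\end{lemma}

\begin{proof}
Write the elements of $\Fq^{k+n}$ as $(a,x)$, with $a\in\Fq^k$, and let $T$ be a functional on $P_d(n+k)$. For each reduced monomial $\mu$ in $a$ of degree at most $d$, define a functional $T_\mu$ on $P_{d-\deg\mu}(n)$ by $T_\mu(f)=T(\mu f)$. These {\em slices} determine $T$.

There is a function $\theta_\mu:\Fq^k\to\Fq$ such that $\sum_a\theta_\mu(a)\mu'(a)$ is $1$ for $\mu'=\mu$ and $0$ for every other reduced monomial $\mu'$. For $\mu=1$ it is the indicator function of $0$. If $T_\mu=\sum_i\lambda_i\nu(x_i)$, then $\sum_{a,i}\theta_\mu(a)\lambda_i\nu(a,x_i)$ has $\mu$-slice $T_\mu$, and its other slices are zero. We can therefore clear the slice $T_1$ with $\rho_d(n)$ evaluations, and any other slice $T_\mu$ with $q^k\rho_{d-\deg\mu}(n)$ evaluations, without affecting the remaining slices. Taking $k=1$ gives
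\[
\rho_d(n+1)\leqslant\rho_d(n)+dq\,\rho_{d-1}(n),
\]
and the first assertion follows by induction on $d$.

For the second assertion, choose $x_1,\dots,x_r$, with $r\leqslant R_k((d-1),n)$, such that the $k$ slices belonging to the variables $a_1,\dots,a_k$ can be written as $T_{a_j}=\sum_ic_{ij}\nu(x_i)$. Put $c_i=(c_{i1},\dots,c_{ik})\in\Fq^k$. Subtracting $\sum_i\nu(c_i,x_i)$ from $T$ clears these $k$ slices at once. Now clear the slice $\mu=1$ of the result, and its at most $q^k$ slices with $\deg\mu\geqslant2$, as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}(i)]
Given $\varepsilon>0$, take $K$ from Theorem~\ref{affine} for the type $(d-1)$, and fix $k\geqslant K/\varepsilon$. For $m\geqslant K$, Lemma~\ref{recursion} gives
\[
\rho_d(m+k)-\rho_d(m)\leqslant(1+2\varepsilon)\frac{k\,m^{d-2}}{(d-1)!}+O(m^{d-3}),
\]
where the implied constant depends on $k$. Sum this over those $m\in\{n-k,n-2k,\dots\}$ that are at least $K$. Since $\sum_mk\,m^{d-2}\leqslant\int_0^nx^{d-2}\,dx$, we obtain
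\[
\rho_d(n)\leqslant(1+2\varepsilon)\frac{n^{d-1}}{(d-1)\,(d-1)!}+O(n^{d-2}).
\]
As $\varepsilon$ was arbitrary, this is the required bound.
\end{proof}

\section{Tensors of large order over $\mathbb{F}_2$}\label{F2}

In this section $q=2$, so entropy is measured in bits. The code $\RM(r,n)=P_r(n)$ has covering radius $\rho_{n-r-1}(n)$. By the central limit theorem, its rate differs by $o(1)$ from the value of the standard normal distribution function at $(2r-n)/\sqrt n$. We normalise Hamming distances by dividing by the length.

We use the following case of the main theorem of Reeves and Pfister \cite{RP}. Consider a sequence of binary Reed--Muller codes whose lengths tend to infinity and whose rates tend to $R$, and let $\beta\in(0,\frac12)$ satisfy $R<1-h(\beta)$. Let $w$ be a uniformly random codeword, and let $\xi$ be an independent word whose coordinates are independently equal to $1$ with probability $\beta$. Then the best estimate of a coordinate of $w$ from $w+\xi$ has error probability $o(1)$.

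\begin{lemma}\label{mean}
Consider a sequence of binary Reed--Muller codes whose lengths tend to infinity and whose rates tend to $1-h(\delta)$, where $0<\delta<\frac12$. The expected distance from a uniformly random word to the code is at most $\delta+o(1)$.
\end{lemma}

\begin{proof}
Let the length be $2^n$, fix $\beta\in(0,\delta)$, and take $w$ and $\xi$ as above. Fano's inequality, applied to each coordinate, gives $H(w\mid w+\xi)=o(2^n)$. Hence
\[
H(w+\xi)=H(w)+H(\xi)-H(w\mid w+\xi)=\big(1-h(\delta)+h(\beta)+o(1)\big)2^n.
\]
A bit equal to $1$ with probability $\theta$ can be coupled with a uniform bit so that the two differ with probability $|\theta-\frac12|$, and $|\theta-\frac12|\leqslant\sqrt{1-h(\theta)}$ by Pinsker's inequality. Couple $w+\xi$ with a uniform word $y$ one coordinate at a time, as in Lemma~\ref{coupling}. By the chain rule and concavity of the square root, their expected distance is at most $\sqrt{h(\delta)-h(\beta)}+o(1)$. The expected distance from $y$ to $w$ exceeds this by at most $\beta$. Now let $\beta\to\delta$.
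\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
The lower bound is the sphere-covering bound. For the upper bound, write $r=r_n=n/2+O(\sqrt n)$, put $k=\lfloor n^{3/4}\rfloor$ and $j=\lfloor k/2+n^{2/5}\rfloor$, and consider the codes
\[
\mathcal{A}=\RM(j,k),\qquad\mathcal{B}=\RM(r-j,n-k),\qquad\mathcal{D}=\RM(r,n-k).
\]
Since $\sqrt k=o(n^{2/5})$, $n^{2/5}=o(\sqrt n)$ and $\sqrt n=o(k)$, their rates tend to $1$, $R$ and $1$ respectively. Comparing degrees shows that $\RM(r,n)$ contains $\mathcal{A}\otimes\mathcal{B}+\mathbf{1}\otimes\mathcal{D}$, where $\mathbf{1}$ is the constant function on $\mathbb{F}_2^k$.

Let $y$ be any word of length $2^n$, divided into blocks $y_a$, $a\in\mathbb{F}_2^k$, of length $2^{n-k}$. By Lemma~\ref{mean} and linearity of expectation, there is a word $S$ of length $2^{n-k}$ such that the distance from $y_a+S$ to $\mathcal{B}$, averaged over $a$, is at most $\delta+o(1)$. Let $S'\in\mathcal{D}$ agree with $S$ on an information set of $\mathcal{D}$. The distance between $S$ and $S'$ is $o(1)$, so the same bound holds with $S'$ in place of $S$.

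For each $a$ in an information set of $\mathcal{A}$, choose $b_a\in\mathcal{B}$ nearest to $y_a+S'$. These words are blocks of a single word $b\in\mathcal{A}\otimes\mathcal{B}$, and the remaining blocks form a proportion $o(1)$ of the total. The codeword $b+\mathbf{1}\otimes S'$ is therefore within distance $\delta+o(1)$ of $y$, uniformly in $y$.
\end{proof}

\section{Comparison with earlier bounds}\label{comparison}

The upper bound of Cohen and Litsyn \cite{CL} corresponds to removing one variable at a time, through the recursion $\rho_d(n+1)\leqslant\rho_d(n)+\rho_{d-1}(n)$ for $q=2$. The loss against the counting bound then accumulates from each order to the next. Theorem~\ref{main} shows that many slices can be decomposed together with asymptotically no loss, and this improves their leading coefficient by a factor of $d-1$. The remaining factor $d/(d-1)$ arises because the vectors chosen at a late stage of the recursion vanish on all the variables removed earlier. For $d=2$ and $q=2$ this factor is really present, since $\rho_2(n)$ is $n+1$ or $n+2$ \cite{mcl}. Whether it can be removed for fixed $d\geqslant3$ is left open, as is the range of orders between those of Theorems~\ref{single} and \ref{rate}.

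For $q=2$, the numbers $R_k((e),n)$ are the generalised covering radii of $\RM(n-e-1,n)$ studied by Elimelech, Wei and Schwartz \cite{EWS}. For fixed $k$ and $e$, their lower and upper bounds are asymptotic to $kn^{e-1}/e!$ and $kn^{e-1}/(e-1)!$. Theorem~\ref{affine} shows that the lower bound is sharp up to a factor tending to $1$ as $k\to\infty$.

Finally, Amy and Mosca \cite{AM} showed that minimising the number of $T$ gates in an $n$-qubit circuit of CNOT and $T$ gates amounts to decoding the punctured code $\RM(n-4,n)$. The case $q=2$, $d=3$ of Theorem~\ref{single} therefore shows that $(\frac14+o(1))n^2$ such gates always suffice, where the bound of \cite{CL} gives $(\frac12+o(1))n^2$. Our proof establishes existence only, and we do not claim an efficient algorithm for finding the decompositions.

\end{document}
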